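\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ddt}{\frac{d}{dt}}

\title[Optimal rate and initial layer in the isothermal limit]
{Optimal rate and initial layer in the isothermal limit of kinetic flocking
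models with nonlinear velocity alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a kinetic flocking model with nonlinear velocity alignment and strong
Fokker--Planck relaxation. For well-prepared data, Shvydkoy and Tan proved that
admissible weak solutions converge to the limiting Maxwellian $\mu$ with
$\cH(f_\e|\mu)\lesssim\e$. We prove
$\cH(f_\e|\mu)\lesssim\cH(f_\e^0|\mu^0)+\e^2$, and we show that for monotone
alignment the order $\e^2$ cannot be improved for any smooth limiting solution.
We also remove the assumption that the data are close to a Maxwellian: the limit
holds after an initial layer for data with finite entropy and a Gaussian moment.
For regular data we justify the Hilbert expansion, with its initial layer, to
every order. All results concern arbitrary admissible weak solutions.
\end{abstract}

\maketitle

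\section{Introduction}

We study the limit $\e\to0$ in the kinetic flocking model
\begin{equation}\label{kin}
 \p_tf_\e+v\cdot\n_xf_\e+\n_v\cdot\big(F(f_\e)f_\e\big)
 =\frac1\e\n_v\cdot\big[(v-u_\e)f_\e+\sigma\n_vf_\e\big]
\end{equation}
on $\Omega\times\R^d$, $\Omega=\mathbb T^d$. Here $\rho_\e=\int f_\e\,dv$,
$\rho_\e u_\e=\int vf_\e\,dv$, and
\[
 F(f)(x,v)=\int_{\Omega\times\R^d}\phi(x-x')\Phi(v'-v)f(x',v')\,dx'dv'.
\]
The law $\Phi(z)=z$ is that of Cucker and Smale \cite{CS}, and
$\Phi(z)=|z|^{p-2}z$ is the main nonlinear example. Rescaling $t$ and $v$
replaces $(\sigma,\e,\Phi)$ by
$(1,\sqrt\sigma\,\e,\sigma^{-1}\Phi(\sqrt\sigma\,\cdot))$, so we take $\sigma=1$
throughout.

Let $\gamma$ be the standard Gaussian density. The relaxation drives $f_\e$
toward $\mu=\rho\,\gamma(v-u)$, where
\begin{equation}\label{euler}
\begin{cases}
 \p_t\rho+\n_x\cdot(\rho u)=0,\\
 \p_t(\rho u)+\n_x\cdot(\rho u\otimes u)+\n_x\rho=\rho A_\Psi,
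\end{cases}
\qquad
A_\Psi=\int_\Omega\phi(x-x')\Psi\big(u(x')-u(x)\big)\rho(x')\,dx',
\end{equation}
and $\Psi=\Phi*\gamma*\gamma$.

This limit was justified by Berthelin and Vasseur \cite{BV} without alignment,
and by Karper, Mellet and Trivisa \cite{KMT} for linear alignment. See
\cite{CCJ} for further nonlocal forces, \cite{CK} for nonlinear diffusion, and
\cite{FK,BT} for the pressureless problem. The averaged law $\Psi$ was found
formally by Black and Tan \cite{BT}. The closest work to ours is that of
Shvydkoy and Tan \cite{ST}. They construct admissible weak solutions for
monotone laws of polynomial growth and prove that
\begin{equation}\label{STrate}
 \cH(f_\e^0|\mu^0)\le C\e\quad\Longrightarrow\quad
 \sup_{[0,T]}\cH(f_\e|\mu)\le C_T\e ,
\end{equation}
where $\cH$ is the relative entropy. To our knowledge, this is the best rate
available for weak solutions of \eqref{kin}, even for the linear law, and the
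known results all assume nearly Maxwellian data. The rate \eqref{STrate} gives
an $L^1$ error of order $\sqrt\e$, whereas formal asymptotics predict order
$\e$. We close this gap.

\begin{theorem}[Optimal rate]\label{intro}
Assume \textup{(H1)--(H2)} below and $0<\e\le1$. Every admissible weak solution
of \eqref{kin} satisfies
\[
 \sup_{[0,T]}\cH(f_\e|\mu)\le C_T\big(\cH(f_\e^0|\mu^0)+\e^2\big).
\]
If $\Phi$ is monotone and $\phi\not\equiv0$, then no family of admissible weak
solutions satisfies $\sup_{[0,T]}\cH(f_\e|\mu)=o(\e^2)$.
\end{theorem}

We also obtain an expansion to all orders (Theorem~\ref{t:exp}) and the limit
for ill-prepared data (Theorem~\ref{t:ill}). The upper bounds do not use the
monotonicity of $\Phi$.

The proof compares $f_\e$ with an accurate approximate solution $g_\e$ in place
of $\mu$. This strategy is not new. The relative entropy method in this form
goes back to Yau \cite{Yau}. Saint-Raymond \cite{SR} combined it with refined
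approximate solutions and a relaxation layer for the incompressible Euler limit
of the Boltzmann equation, assuming some control of the tails of the solution.
Our $g_\e$ is a Hilbert expansion with an initial layer, as in Caflisch
\cite{Caf} and Lachowicz \cite{Lac}. For a recent treatment of ill-prepared data
in a kinetic--fluid Fokker--Planck system, see \cite{LW}.

The difficulty is the stability estimate. An admissible solution has only two
moments bounded uniformly in time, while the correctors and the alignment terms
grow like higher powers of $|v|$. Moreover, the drift $u_\e$ enters with a factor
$1/\e$. We use the equation for $g_\e$ only at points $x$ where the mean
velocities of $f_\e$ and $g_\e$ differ by at most one. There the dissipation is
the Fisher information relative to an exponential tilt of $g_\e$, and a weighted
Poincar\'e inequality controls the tails. The remaining points carry mass and
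energy of order $\cH(f_\e|g_\e)$, so crude bounds suffice. Two ideas are adapted
from \cite[Section 5]{ST}: splitting by mean velocity, and exploiting the upper
bound on the symmetrized alignment kernel. The latter is used there through an
inequality credited to Y.-P.~Choi.

Section~\ref{s:hyp} contains the hypotheses and results. Section~\ref{s:dyn}
gives the a priori bounds and the relative entropy identity, and
Section~\ref{s:rem} proves the stability estimate. The approximate solutions are
built in Section~\ref{s:app}. Sections~\ref{s:proof} and~\ref{s:ill} prove the
main theorems.

\subsection*{Notations}
We write $\jb v=(1+|v|^2)^{1/2}$, $Y=\p_t+v\cdot\n_x$ and $\xi=v-u(t,x)$. A prime
means evaluation at $(x',v')$, and $w=v'-v$. Inside integrals $\phi$ stands for
$\phi(x-x')$. Unless a differential is displayed, $\int$ is taken in $(x,v)$ and
$\iint$ in $(x,v,x',v')$. The density and mean velocity of $f$ are $\rho_f$ and
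$u_f$, with $u_f=0$ on vacuum. The superscript $0$ refers to $t=0$. We set
\[
 \E b=\int b\,\gamma\,d\xi,\qquad \Pi b=\E b+\E[\xi b]\cdot\xi,\qquad
 L=\Delta_\xi-\xi\cdot\n_\xi,
\]
and $P_s=e^{sL}$, that is,
$P_sb(\xi)=\int b(e^{-s}\xi+\sqrt{1-e^{-2s}}\,\zeta)\gamma(\zeta)\,d\zeta$.
Finally, $[W]_q=\sup\jb v^{-q}|W|$. Constants $C$ never depend on $\e$.

\section{Hypotheses and statements of results}\label{s:hyp}

\subsection{Admissible solutions and relative entropy}
With $J=\n_vf+(v-u_f)f$, define
\begin{gather*}
 \cE(f)=\int\Big(f\log f+\frac{|v|^2}2f\Big),\qquad
 \mathcal I(f)=\int\frac{|J|^2}f,\\
 \mathcal D(f)=\frac12\iint\phi\,w\cdot\Phi(w)ff',\qquad
 \mathcal Q(f)=\iint\phi\,(\n\cdot\Phi)(w)ff'.
\end{gather*}
We use the solution class of \cite[Definition 2.1]{ST}.

\begin{definition}
An \emph{admissible weak solution} is a weakly continuous curve $f(t)$,
$0\le t\le T$, of probability densities with finite free energy and second
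moment, with the following properties. It solves \eqref{kin} in distributions
with datum $f(0)$. The quantities $\mathcal I,\mathcal D,\mathcal Q$ belong to
$L^1(0,T)$. For every $t$,
\begin{equation}\label{Z}
 \mathcal Z(t):=\cE(f(0))-\cE(f(t))
 +\int_0^t\Big(\mathcal Q-\mathcal D-\frac1\e\mathcal I\Big)d\tau\ \ge0 .
\end{equation}
\end{definition}

For $g>0$, not necessarily of mass one, put
\[
 \cH(f|g)=\int\Big(f\log\frac fg-f+g\Big),\qquad
 \cH^+(f|g)=\cH(f|g)+\mathcal Z .
\]
Keeping track of $\mathcal Z$ will allow us to start estimates at positive
times. We use the standard inequalities
\begin{equation}\label{elem}
 \int(\sqrt f-\sqrt g)^2\le\cH(f|g),\qquad
 \int fV\le\cH(f|g)+\int g\,(e^V-1).
\end{equation}
The second one, with $V=\log(g/\mu)$, gives
\begin{equation}\label{chi}
 \cH(f|\mu)\le2\cH(f|g)+\int\frac{(g-\mu)^2}\mu .
\end{equation}

\subsection{Hypotheses}

\subsubsection*{\textup{\textbf{(H1)}} Communication and velocity law}
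The kernel $\phi\in L^\infty(\Omega)$ is even and nonnegative. The map
$\Phi\in C^1(\R^d;\R^d)$ is odd and, for some $p\ge2$ and $c_0>0$,
\[
 |\Phi(z)|\le C\jb z^{p-1},\qquad|\n\Phi(z)|\le C\jb z^{p-2},\qquad
 z\cdot\Phi(z)\ge c_0|z|^p-C .
\]

\subsubsection*{\textup{\textbf{(H2)}} Limiting solution}
The pair $(\rho,u)\in C^\infty([0,T]\times\Omega)$ solves \eqref{euler}, with
$\rho>0$ and $\int_\Omega\rho\,dx=1$.

\smallskip
Hypothesis (H1) is weaker than its counterpart in \cite{ST}, which also asks for
a Lipschitz $\phi$, a monotone $\Phi$, and coercivity about every bounded
velocity. Under those assumptions, admissible weak solutions exist for every
probability density with finite entropy and second moment
\cite[Theorem 2.2]{ST}. We do not prove existence under (H1) alone. The limit is
also assumed smooth in \cite{ST}, but the estimates there use only its first
derivatives. Ours use higher ones.

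\subsection{Statement of the main results}
In all three statements we assume (H1)--(H2), and $f_\e$ is any admissible weak
solution on $[0,T]$ with datum $f_\e^0$.

\begin{theorem}[Optimal rate]\label{t:rate}
\textup{(i)} For $0<\e\le1$,
\[
 \sup_{[0,T]}\cH(f_\e|\mu)\le C\big(\cH(f_\e^0|\mu^0)+\e^2\big),
\]
where $C$ depends only on $\phi,\Phi,\rho,u,T$. In particular, if
$\cH(f_\e^0|\mu^0)=O(\e^2)$, then
\[
 \sup_{[0,T]}\big(\|f_\e-\mu\|_{L^1}+\|\rho_\e-\rho\|_{L^1}
 +\|\rho_\e u_\e-\rho u\|_{L^1}\big)=O(\e).
\]
\textup{(ii)} Suppose that $\phi\not\equiv0$, that $\n\cdot\Phi\ge0$ (as is the
case for monotone $\Phi$), and that $\sup_\e\cH(f_\e^0|\mu^0)<\infty$. Then, for
every nonempty open interval $I\subset(0,T)$,
\[
 \liminf_{\e\to0}\ \e^{-2}\int_I\cH(f_\e|\mu)\,dt>0 .
\]
\end{theorem}

We call $f^0=\mu^0a^0(x,v-u^0)$ a \emph{regular datum} if $a^0(x,\xi)$ is smooth
and bounded with all its derivatives, $\inf a^0>0$, and $\Pi a^0=1$. Such a datum
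need not be close to $\mu^0$.

\begin{theorem}[Expansion to all orders]\label{t:exp}
Let $f^0$ be a regular datum. There are smooth functions $a_k(s,t,x,\xi)$,
$k\ge0$, independent of $\e$ and of polynomial growth in $\xi$ uniformly in
$(s,t,x)$, with $a_0=P_sa^0$, such that for every $N\ge0$ and all small $\e$,
\begin{equation}\label{expL1}
 \sup_{0\le t\le T}\Big\|f_\e-\mu\sum_{k=0}^N\e^k
 a_k\Big(\frac t\e,t,x,v-u\Big)\Big\|_{L^1}
 \le C_N\big(\cH(f_\e^0|f^0)^{1/2}+\e^{N+1}\big).
\end{equation}
Moreover, for $0\le t\le T$,
\begin{equation}\label{expH}
 \cH(f_\e|\mu)(t)\le C\big(\cH(f_\e^0|f^0)+e^{-4t/\e}+\e^2\big).
\end{equation}
\end{theorem}

In particular, two admissible weak solutions with the same regular datum differ
in $L^1$ by $O(\e^N)$ for every $N$.

\begin{theorem}[Ill-prepared data]\label{t:ill}
Let $f^0\ge0$ have density $\rho^0$ and mean velocity $u^0$, and suppose that
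\[
 \int f^0\big(\log^+f^0+e^{\beta|v|^2}\big)<\infty\qquad\text{for some }\beta>0 .
\]
Let $f_\e^0\to f^0$ in $L^1$ and $\cE(f_\e^0)\to\cE(f^0)$; for instance,
$f_\e^0=f^0$. Then there is $C$ such that, for all $S\ge0$,
\begin{equation}\label{illH}
 \limsup_{\e\to0}\ \sup_{S\e\le t\le T}\cH(f_\e|\mu)(t)\le Ce^{-2S}.
\end{equation}
Hence $\cH(f_\e|\mu)\to0$ uniformly on $[t_\e,T]$ whenever $t_\e/\e\to\infty$.
Furthermore, $\rho_\e\to\rho$ and $\rho_\e u_\e\to\rho u$ in $L^1(\Omega)$,
uniformly on $[0,T]$.
\end{theorem}

\begin{remark}
The datum in Theorem~\ref{t:ill} may be discontinuous, unbounded, or compactly
supported in $v$. We do not know whether the Gaussian moment can be replaced by
a second moment.
\end{remark}

\section{A priori estimates and dynamics of the relative entropy}\label{s:dyn}

From now on we write $f=f_\e$. The first lemma is a variant of
\cite[Lemma 3.1]{ST}.

\begin{lemma}\label{l:apriori}
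We have
\[
 \sup_{[0,T]}\Big(\cH(f|\mu)+\int|v|^2f\Big)+\int_0^T\!\!\iint\phi|w|^pff'\,dt
 \le C\big(1+\cH(f_\e^0|\mu^0)\big).
\]
\end{lemma}

\begin{proof}
By (H1), $\mathcal Q-\mathcal D\le C-\frac{c_0}4\iint\phi|w|^pff'$. The second
inequality in \eqref{elem} gives
\[
 \int|v|^2f\le C\big(1+\cH(f|\mu)\big),\qquad
 \frac14\int|v|^2f\le\cE(f)+C .
\]
Also $|\cH(f|\mu)-\cE(f)|\le C\int\jb vf$. The claim now follows from \eqref{Z}.
\end{proof}

\begin{lemma}\label{l:id}
Let $g=\mu e^h$, where $h$ is smooth, $h,\n_vh,\n_v^2h$ are bounded, and
$[\p_th]_1+[\n_xh]_1<\infty$. Then $\cH^+(f|g)$ is absolutely continuous, and
\begin{equation}\label{id}
 \ddt\cH^+(f|g)=-\frac1\e\int\Big(\frac{|J|^2}f-J\cdot\n_vh\Big)
 -\int f\,Y\log g+\iint Kff'+\ddt\int g ,
\end{equation}
where
\[
 K=\phi\Big[(\n\cdot\Phi)(w)-\frac12\Phi(w)\cdot
 \big(\n_v\log g-\n_{v'}\log g'\big)\Big].
\]
The kernel $K$ is symmetric. With $C$ depending on $h$ only through
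$\|\n_vh\|_{L^\infty}$, it satisfies
\begin{equation}\label{Kbd}
 K\le C,\qquad|K|\le C\big(\jb v^p+\jb{v'}^p\big).
\end{equation}
Moreover,
\begin{equation}\label{Kg}
 2\int Kg'\,dx'dv'=-\frac{\n_v\cdot(F(g)g)}g,\qquad\iint Kgg'=0 .
\end{equation}
\end{lemma}

\begin{proof}
Set $\varphi=\log g+|v|^2/2$, so that
$\cH(f|g)=\cE(f)-\int f\varphi-1+\int g$. We have $|\varphi|\le C\jb v$ and
$|Y\varphi|\le C\jb v^2$, while $\n_v\varphi=u+\n_vh$ and $\n_v^2\varphi$ are
bounded. By Lemma~\ref{l:apriori}, the functions $\jb v^2f$, $|u_f|f$ and
$|F(f)|f$ are integrable in $(t,x,v)$. A velocity cutoff and dominated
convergence therefore allow us to test \eqref{kin} with $\varphi$:
\[
 \ddt\int f\varphi=\int f\,Y\log g+\int fF(f)\cdot\n_v\varphi
 -\frac1\e\int J\cdot\n_v\varphi .
\]
The function $t\mapsto\int f\varphi$ is continuous, by weak continuity and the
second moment bound, so the integrated identity holds at all times. For a.e.\
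$(t,x)$ we have $f(t,x,\cdot)\in W^{1,1}$ and $\int J\,dv=0$. Thus $\n_v\varphi$
may be replaced by $\n_vh$ in the last term. Since $\phi$ is even and $\Phi$ is
odd,
\[
 \mathcal Q-\mathcal D-\int fF(f)\cdot\n_v\varphi=\iint Kff' .
\]
Together with \eqref{Z}, this proves \eqref{id}.

The vector $\n_v\log g-\n_{v'}\log g'$ differs from $w$ by a bounded quantity,
so (H1) gives \eqref{Kbd}. Integration by parts in $v'$ gives
$2\int Kg'\,dx'dv'=-\n_v\cdot F(g)-F(g)\cdot\n_v\log g$. This is the first
identity in \eqref{Kg}, and the second follows from it.
\end{proof}

\section{Remainder term control}\label{s:rem}

Let $\lambda(t)=1+\e^{-1}e^{-t/\e}$. For $\e\le1$ we have $\lambda\le2/\e$ and
$\int_0^T\lambda\,dt\le T+1$.

\begin{definition}\label{d:app}
Let $N\ge1$. A family $g=g_\e=\mu e^h$, with $h=h_\e$ smooth, is an
\emph{approximate solution of order $N$} if there are $A,q\ge1$, independent of
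$\e$, such that
\begin{gather}
 |h|+|\n_vh|+|\n_v^2h|+|\n_xh|\le A,\qquad|\p_th|\le A\lambda\jb v,\label{A1}\\
 |\n_vh|^2\le A\e\lambda,\qquad|\n_vh|\le A\e\lambda\jb v^q,\label{A2}\\
 |r|\le A\e^N\jb v^q,\label{A3}
\end{gather}
where the residual $r$ is defined by
\[
 rg=Yg+\n_v\cdot(F(g)g)-\frac1\e\n_v\cdot\big[(v-u_g)g+\n_vg\big].
\]
\end{definition}

\begin{proposition}[Stability]\label{p:stab}
Let $g$ be an approximate solution of order $N$. There are $\e_0>0$ and $C$ such
that, for $\e\le\e_0$, every admissible weak solution satisfies
\[
 \cH^+(f|g)(t)\le C\big(\cH^+(f|g)(t_0)+\e^{2N}\big),\qquad0\le t_0\le t\le T .
\]
\end{proposition}

In this section $H=\cH(f|g)$, and constants may depend on $A,q,N$. Note that
$C^{-1}\le\rho_g\le C$ and that $\hat g=g/\rho_g$ is comparable to
$\gamma(v-u)$. Define
\[
 \eta=\n_v\log g+v-u_g,\qquad j(x)=\int\frac{|J-f\eta|^2}f\,dv,\qquad
 \cJ=\int_\Omega j\,dx .
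\]
Since $\int g\eta\,dv=0$, we have $\eta=\n_vh-\int\hat g\,\n_vh\,dv$. Hence
$\eta$ obeys the bounds \eqref{A2} with a larger constant, and
$\int J\cdot\n_vh\,dv=\int J\cdot\eta\,dv$.

Split $\Omega$ according to $U=u_f-u_g$:
\[
 G=\{x:|U|\le1\},\qquad B=\Omega\setminus G,\qquad f_G=f\mathbf 1_G .
\]
Introduce the tilted densities
\[
 \hat g_U=\frac{\hat g\,e^{U\cdot v}}{\int\hat g\,e^{U\cdot v}dv},\qquad
 g_*=\rho_f\,\hat g_U\mathbf 1_G .
\]
Differentiating in $U$ and using the Gaussian decay of $\hat g$, we find, for
$|U|\le1$ and every $m\ge0$,
\begin{equation}\label{tilt}
 \int\jb v^m|\hat g_U-\hat g|\,dv\le C_m|U|,\qquad
 \int\jb v^m\big(\sqrt{\hat g_U}-\sqrt{\hat g}\big)^2dv\le C_m|U|^2 .
\end{equation}

\begin{lemma}\label{l:loc}
The following estimates hold for a.e.\ $t$.
\begin{itemize}
\item[(a)] $\displaystyle\int_\Omega\rho_f|U|^2dx+\int_B\int\jb v^2f\,dv\,dx\le CH$.
\item[(b)] $\displaystyle\int\jb v^2(\sqrt f-\sqrt{g_*})^2dv\le Cj(x)$ for
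a.e.\ $x\in G$.
\item[(c)] $\|f_G-g\|_{L^1}\le C\min\{1,\sqrt H\}$. Moreover, for every function
$W$ and every $m\ge0$,
\[
 \int|W|\,|f_G-g|\le C_m[W]_m\sqrt H+C[W]_2\,\cJ .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Where $\rho_f>0$, let $\hat f=f/\rho_f$ and
$\ell(x)=\int\hat f\log(\hat f/\hat g)\,dv$. The chain rule for entropy gives
\begin{equation}\label{chain}
 \int_\Omega\rho_f\ell\,dx+\int_\Omega(\sqrt{\rho_f}-\sqrt{\rho_g})^2dx\le H .
\end{equation}
Apply \eqref{elem} in $v$ alone, with $V=|v|^2/4$, to obtain
$\int\jb v^2\hat f\,dv\le C(1+\ell)$. By Cauchy--Schwarz,
\[
 |U|^2\le\int\Big(\sqrt{\hat f}-\sqrt{\hat g}\Big)^2dv
 \int|v|^2\Big(\sqrt{\hat f}+\sqrt{\hat g}\Big)^2dv
 \le C\min\{\ell,2\}(1+\ell)\le C\ell .
\]
On $B$ this forces $\ell\ge1/C$, and so $\int\jb v^2\hat f\,dv\le C\ell$ there.
Multiply by $\rho_f$ and use \eqref{chain}.

(b) We may assume $\rho_f(x)>0$. The Gaussian satisfies
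\[
 \E(\psi-\E\psi)^2\le\E|\n\psi|^2,\qquad
 \E[|\xi|^2\psi^2]\le4\E|\n\psi|^2+2d\,\E\psi^2 .
\]
The first is the Poincar\'e inequality. The second follows from
$\E[|\xi|^2\psi^2]=\E[\n\cdot(\xi\psi^2)]$ and Young's inequality. The density
$\hat g_U$ is comparable, within factors $e^{\pm2A}$, to $\gamma(v-u-U)$, whose
center is bounded. By the comparison argument of Holley and Stroock \cite{HS},
both inequalities hold for $\hat g_U$ with uniform constants, and with $\jb v^2$
in place of $|\xi|^2$.

Take $\psi=\sqrt{f/g_*}$. Since $J-f\eta=\n_vf-f\n_v\log g_*$, we have
$j=4\rho_f\int|\n_v\psi|^2\hat g_U\,dv$. Also $\int\psi^2\hat g_U\,dv=1$, so
$\bar\psi=\int\psi\hat g_U\,dv$ lies in $[0,1]$. The Poincar\'e inequality gives
\[
 \int(\psi-1)^2\hat g_U\,dv=2(1-\bar\psi)\le2(1-\bar\psi^2)
 \le C\int|\n_v\psi|^2\hat g_U\,dv .
\]
Applying the weighted inequality to $\psi-1$ proves (b).

(c) By \eqref{elem} and (a), $\int(\sqrt{f_G}-\sqrt g)^2\le CH$. This gives the
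first claim. By \eqref{tilt}, \eqref{chain} and (a),
\[
 \int\jb v^m(\sqrt{g_*}-\sqrt g)^2
 \le C_m\Big(\int_\Omega(\sqrt{\rho_f}-\sqrt{\rho_g})^2dx
 +\int_G\rho_f|U|^2dx+\int_B\rho_f\,dx\Big)\le C_mH .
\]
The left side is also at most $C_m$, hence at most $C_m\sqrt H$. Now multiply
the pointwise bound
\[
 |f_G-g|\le2(\sqrt{f_G}-\sqrt{g_*})^2+2(\sqrt{g_*}-\sqrt g)^2
 +2\sqrt g\,|\sqrt{f_G}-\sqrt g|
\]
by $|W|$ and integrate. Use (b) for the first term, the preceding estimate for
the second, and Cauchy--Schwarz for the third.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:stab}]
\emph{Step 1: truncation of the kernel.} Let $\tilde K=\max\{K,-\e^{-1/2}\}$
and $W_\e=\min\{\jb v^p,\e^{-1/2}\}$. By \eqref{Kbd},
\begin{equation}\label{Kt}
 |\tilde K|\le C(W_\e+W_\e'),\qquad0\le\tilde K-K\le\e^{2N}|K|^{4N+1}.
\end{equation}
Define
\begin{equation}\label{rt}
 \tilde r=Y\log g-2\int\tilde Kg'\,dx'dv'-\frac1\e\frac{\n_v\cdot(g\eta)}g .
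\end{equation}
By \eqref{Kg}, $\tilde r=r-2\int(\tilde K-K)g'\,dx'dv'$. So \eqref{A3} and
\eqref{Kt} give $|\tilde r|\le C\e^N\jb v^m$ for some $m\ge2$.

On the other hand, \eqref{A1} gives
\begin{equation}\label{Ylog}
 |Y\log g|\le C\big(\jb v^2+\lambda\jb v\big),\qquad
 |\n_v\cdot(g\eta)|\le C\jb vg .
\end{equation}
Thus \eqref{rt} also gives $|\tilde r|\le C(\jb v^2+\e^{-1}\jb v)$. We use the
first bound on $\tilde r$ where $\jb v\le\e^{-1/m}$ and the second elsewhere.
This yields
\begin{equation}\label{rtbd}
 [\tilde r]_m\le C\e^N,\qquad[\tilde r]_2\le C\e^{-1+1/m}.
\end{equation}

\emph{Step 2: relaxation and transport.} The first two terms of \eqref{id} equal
$\int_\Omega\Gamma\,dx$, where
\[
 \Gamma(x)=-\frac1\e\int\Big(\frac{|J|^2}f-J\cdot\eta\Big)dv
 -\int f\,Y\log g\,dv .
\]
On $B$ we do not use the equation for $g$. From
$|a|^2-a\cdot b\ge\frac12|a-b|^2-\frac12|b|^2$, \eqref{A2} and \eqref{Ylog},
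\begin{equation}\label{bad}
 \Gamma\le-\frac j{2\e}+C\lambda\int\jb v^2f\,dv\qquad\text{on }B .
\end{equation}

On $G$ we express $Y\log g$ through \eqref{rt}. Integrating by parts and using
$\n_v\log g=\eta-(v-u_g)$, we obtain
\[
 \int f\,\frac{\n_v\cdot(g\eta)}g\,dv
 =-\int J\cdot\eta\,dv+\int f|\eta|^2dv-U\cdot\int f\eta\,dv .
\]
Therefore
\[
 \Gamma=-\frac j\e+\frac1\e U\cdot\int f\eta\,dv
 -\int f\Big(\tilde r+2\int\tilde Kg'\,dx'dv'\Big)dv .
\]
Recall that $\int\hat g\eta\,dv=0$. By \eqref{A2}, \eqref{tilt} and
Lemma~\ref{l:loc}(b),
\[
 \Big|\int f\eta\,dv\Big|
 \le\int|\eta||f-g_*|\,dv+\rho_f\int|\eta||\hat g_U-\hat g|\,dv
 \le C\sqrt{\e\lambda\rho_fj}+C\e\lambda\rho_f|U| .
\]
Young's inequality now gives
\begin{equation}\label{good}
 \Gamma\le-\frac j{2\e}+C\lambda\rho_f|U|^2
 -\int f\Big(\tilde r+2\int\tilde Kg'\,dx'dv'\Big)dv\qquad\text{on }G .
\end{equation}

\emph{Step 3: alignment.} Since $K\le C$ and $K\le\tilde K$,
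Lemma~\ref{l:loc}(a) gives
\[
 \iint Kff'\le\iint\tilde Kf_Gf_G'+CH .
\]
By \eqref{rt}, $\ddt\int g=\int g\tilde r+2\iint\tilde Kgg'$. Insert these two
relations, \eqref{bad} and \eqref{good} into \eqref{id}. Using
Lemma~\ref{l:loc}(a) again and the symmetry of $\tilde K$, we arrive at
\[
 \ddt\cH^+(f|g)+\frac\cJ{2\e}\le C\lambda H
 +\iint\tilde K(f_G-g)(f_G'-g')-\int\tilde r\,(f_G-g)+\iint\tilde Kgg' .
\]
By \eqref{Kt} and Lemma~\ref{l:loc}(c), the first integral is at most
\[
 C\|f_G-g\|_{L^1}\int W_\e|f_G-g|\le CH+C\e^{-1/2}\cJ .
\]
By \eqref{rtbd} and Lemma~\ref{l:loc}(c), the second is at most
$C\e^N\sqrt H+C\e^{-1+1/m}\cJ$ in absolute value. By \eqref{Kg} and \eqref{Kt},
the third is at most $C\e^{2N}$. For small $\e$ the terms containing $\cJ$ are
absorbed, and
\[
 \ddt\cH^+(f|g)\le C\lambda\,\cH^+(f|g)+C\e^{2N}.
\]
Gr\"onwall's lemma completes the proof.
\end{proof}

\section{Construction of approximate solutions}\label{s:app}

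Fix a regular datum $f^0=\mu^0a^0$. We look for $g=\mu\,a(t/\e,t,x,v-u)$, where
$a=a(s,t,x,\xi)$. Its residual is given by
\begin{equation}\label{res}
 \e\,ar=\p_sa-\cC(a)+\e\cT(a),
\end{equation}
where, with $s$ frozen in $\cT$,
\[
 \cC(a)=La+\frac{\E[\xi a]}{\E a}\cdot(\xi-\n_\xi)a,\qquad
 \cT(a)=\frac1\mu\Big[Y(\mu a)+\n_v\cdot\big(F(\mu a)\mu a\big)\Big].
\]
Conservation of mass and momentum by the relaxation reads $\Pi\cC(a)=0$. The
system \eqref{euler} reads $\Pi\cT(1)=0$.

Let $\cA$ be the algebra of smooth functions
$a=\bar a(t,x,\xi)+\tilde a(s,t,x,\xi)$, $s\ge0$, such that each derivative of
$\bar a$ is $O(\jb\xi^q)$ and each derivative of $\tilde a$ is
$O(e^{-s}\jb\xi^q)$. The exponent $q$ may depend on the derivative. Since
$F(\mu a)$ is a convolution, all its derivatives can be placed on $\mu a$. Hence
$\cT$ is a polynomial map of degree two from $\cA$ to $\cA$, and
$\overline{\cT(a)}=\cT(\bar a)$.

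The operators $P_s$ and $\Pi$ commute with each other and with $\p_t,\n_x$. Let
$b\in\cA$ be independent of $s$, with $\Pi b=0$. Then $P_sb$ and $\n_\xi P_sb$
have Gaussian mean zero, and $\n_\xi^2P_sb=e^{-2s}P_s\n_\xi^2b$. Integrating
twice in $\xi$ shows that
\begin{equation}\label{decay}
 \text{each derivative of $P_sb$ is }O(e^{-2s}\jb\xi^q),
\end{equation}
with constants controlled linearly by finitely many of the bounds on $b$.
Consequently, if $S\in\cA$ and $\Pi S=0$, then
\begin{equation}\label{duh}
 \int_0^sP_{s-\tau}S(\tau)\,d\tau\in\cA,\qquad
 \text{with limit }\int_0^\infty P_\tau\bar S\,d\tau\text{ as }s\to\infty .
\end{equation}

\begin{lemma}\label{l:hilbert}
There are $a_k\in\cA$, with $a_0=P_sa^0$ and $a_k|_{s=t=0}=0$ for $k\ge1$, such
that the formal series $a=\sum\e^ka_k$ solves $\p_sa-\cC(a)+\e\cT(a)=0$.
\end{lemma}

\begin{proof}
We have $\Pi a_0=1$, so $\p_sa_0=\cC(a_0)$. By \eqref{decay}, $a_0\in\cA$ and
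$\bar a_0=1$. At order $k\ge1$ the equation is
\begin{equation}\label{orderk}
 \p_sa_k-La_k-\E[\xi a_k]\cdot(\xi-\n_\xi)a_0=S_k,
\end{equation}
where $S_k\in\cA$ is determined by $a_0,\dots,a_{k-1}$. Let $\cT_k$ be the
coefficient of $\e^k$ in $\cT(a)$. Since $\Pi\cC=0$, we have
$\Pi S_k=-\Pi\cT_{k-1}$.

Suppose that $a_0,\dots,a_{k-1}$ have been constructed and that
$\Pi\bar\cT_{k-1}=0$. For $k=1$ this condition is $\Pi\cT(1)=0$. Writing
$a_k^\perp=a_k-\Pi a_k$, we split \eqref{orderk} into
\[
 \p_s\Pi a_k=\Pi S_k,\qquad
 (\p_s-L)a_k^\perp=S_k-\Pi S_k+\E[\xi a_k]\cdot(\xi-\n_\xi)(a_0-1).
\]
The right side of the second equation is annihilated by $\Pi$, and $\Pi S_k$
decays in $s$. For any smooth $\alpha(t,x)\in\R$ and $\omega(t,x)\in\R^d$, we
solve the first equation by
\[
 \Pi a_k=\alpha+\omega\cdot\xi-\int_s^\infty\Pi S_k\,d\tau .
\]
We then solve the second by \eqref{duh}, so that $a_k^\perp|_{s=0}=0$. Because
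$a_0-1$ decays,
\[
 \bar a_k=\alpha+\omega\cdot\xi+\int_0^\infty P_\tau\bar S_k\,d\tau ,
\]
and the last term does not depend on $(\alpha,\omega)$.

It remains to arrange $\Pi\bar\cT_k=0$. The function $\bar\cT_k$ is the sum of
$D\cT(1)(\alpha+\omega\cdot\xi)$ and known terms. Moreover,
$\mu(\alpha+\omega\cdot\xi)$ is the variation of $\mu$ when $(\log\rho,u)$ varies
by $(\alpha,\omega)$. Hence $\Pi\bar\cT_k=0$ is the linearization of
\eqref{euler}, with known smooth sources $R_1,R_2$:
\begin{align*}
 (\p_t+u\cdot\n)\alpha+\n\cdot\omega+\omega\cdot\n\log\rho&=R_1,\\
 (\p_t+u\cdot\n)\omega+\n\alpha+\omega\cdot\n u
 -\int_\Omega\phi\,\rho'\big[\Psi(u'-u)\alpha'
 +\n\Psi(u'-u)(\omega'-\omega)\big]dx'&=R_2 .
\end{align*}
This is a linear symmetric hyperbolic system with smooth coefficients, perturbed
by an integral operator. Since $\Psi$ is smooth, the substitution $x'=x-y$ shows
that this operator is bounded on every $H^n(\Omega)$. Thus the system has a
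smooth solution on $[0,T]$ for any smooth initial data. We prescribe
$\alpha+\omega\cdot\xi=\int_0^\infty\Pi S_k\,d\tau$ at $t=0$. Then
$a_k|_{s=t=0}=0$, and the induction is complete.
\end{proof}

Fix $N\ge1$. Choose $q_0\ge1$ so that the bounds defining $\cA$ hold with
exponent $q_0$ for $a_1,\dots,a_N$ and their derivatives up to order two. Let
$\kappa=1/(2q_0)$, and let $\chi\in C_c^\infty(\R^d)$ equal one on the unit
ball. Define
\[
 a^\e=a_0+\chi(\e^\kappa\xi)\sum_{k=1}^N\e^ka_k,\qquad
 g_\e^N=\mu\,a^\e\Big(\frac t\e,t,x,v-u\Big).
\]

\begin{lemma}\label{l:app}
For small $\e$, $g_\e^N$ is an approximate solution of order $N$, and
$g_\e^N(0)=f^0$. Moreover,
\begin{equation}\label{close}
 |a^\e-a_0|\le C\min\{\sqrt\e,\ \e\jb\xi^{q_0}\}.
\end{equation}
\end{lemma}

\begin{proof}
On the support of the cutoff, $\e\jb\xi^{q_0}\le C\sqrt\e$. Thus $a^\e-a_0$ and
its derivatives up to order two obey the bound \eqref{close}, and
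$|\p_s(a^\e-a_0)|\le C\sqrt\e\,e^{-s}$. The function $a_0$ satisfies
$\inf a^0\le a_0\le\sup a^0$, it does not depend on $t$, and
\[
 |\n_xa_0|\le C,\qquad|\n_\xi a_0|+|\n_\xi^2a_0|\le Ce^{-s},\qquad
 |\p_sa_0|=|La_0|\le Ce^{-s}\jb\xi .
\]
Hence $a^\e$ is bounded above and away from zero for small $\e$. Since
$\e\lambda=\e+e^{-s}$, the function $h=\log a^\e$ satisfies \eqref{A1} and
\eqref{A2}.

For the sum $a=\sum_{k=0}^N\e^ka_k$ without cutoff, $\E a=1+O(\e)$. By
Lemma~\ref{l:hilbert} and Taylor's formula, the right side of \eqref{res} is then
$O(\e^{N+1}\jb\xi^q)$ for some $q$, uniformly in $s$. The difference $a-a^\e$ is
supported in $|\xi|\ge\e^{-\kappa}$, where $1\le\e^{N+1}|\xi|^{(N+1)/\kappa}$.
So this difference and its derivatives up to order two are $O(\e^{N+1}\jb\xi^q)$,
for a larger $q$. Replacing $a$ by $a^\e$ therefore changes the right side of
\eqref{res} by a term of the same form. Dividing by $\e a^\e$ gives \eqref{A3}.
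The initial condition follows from $a_k|_{s=t=0}=0$.
\end{proof}

\section{Proof of Theorems \ref{t:rate} and \ref{t:exp}}\label{s:proof}

Proposition~\ref{p:stab} with $t_0=0$ and Lemma~\ref{l:app} give, for every
$N\ge1$ and all small $\e$,
\begin{equation}\label{main}
 \sup_{[0,T]}\cH(f_\e|g_\e^N)\le C_N\big(\cH(f_\e^0|f^0)+\e^{2N}\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:exp}]
Apply \eqref{main} at order $N+1$. By \eqref{elem},
$\|f_\e-g_\e^{N+1}\|_{L^1}\le C\cH(f_\e|g_\e^{N+1})^{1/2}$. The function
$g_\e^{N+1}$ differs from the sum in \eqref{expL1} by $O(\e^{N+1})$ in $L^1$.
This proves \eqref{expL1}. By \eqref{decay} and \eqref{close},
$\int(g_\e^1-\mu)^2/\mu\le C(e^{-4t/\e}+\e^2)$. So \eqref{expH} follows from
\eqref{chi} and \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rate}(i)]
Take $a^0=1$, so that $f^0=\mu^0$ and $a_0=1$. Then
$\int(g_\e^1-\mu)^2/\mu\le C\e^2$, and \eqref{chi} and \eqref{main} give the
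estimate for $\e\le\e_0$. For $\e_0\le\e\le1$ it follows from
Lemma~\ref{l:apriori}. Finally, by Cauchy--Schwarz, \eqref{elem} and the second
moment bound,
\begin{equation}\label{wL1}
 \int\jb v|f_\e-\mu|\le C\cH(f_\e|\mu)^{1/2}
\end{equation}
whenever $\cH(f_\e^0|\mu^0)$ is bounded. This gives the $L^1$ statements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rate}(ii)]
We first show that $\mathcal R=Y\mu+\n_v\cdot(F(\mu)\mu)$ does not vanish
identically at any time. By \eqref{euler},
\[
 Y\mu=\mu\big(\xi\otimes\xi:\n u-\n\cdot u+\xi\cdot A_\Psi\big).
\]
Gaussian integration by parts then gives
\[
 \int\frac{|\xi|^2-d}{2\rho}\,\mathcal R\,dv
 =\n\cdot u+\int_\Omega\phi\,\rho'\,(\n\cdot\Psi)(u'-u)\,dx' .
\]
By coercivity, $\Phi$ has positive flux through large spheres. Hence the
nonnegative function $\n\cdot\Phi$ is not identically zero, and $\n\cdot\Psi>0$
everywhere. The right side therefore has a positive integral over $\Omega$.

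We can thus fix $\varphi\in C_c^\infty(I\times\Omega\times\R^d)$ with
$\int_I\int\mathcal R\varphi\,dt=1$. Since $\int\mu L\varphi\,dv=0$, the weak
formulation of \eqref{kin} reads
\begin{equation}\label{test}
 -\int_I\!\int f_\e\big(Y\varphi+F(f_\e)\cdot\n_v\varphi\big)dt
 =\frac1\e\int_I\!\int\big[(f_\e-\mu)L\varphi
 +f_\e(u_\e-u)\cdot\n_v\varphi\big]dt .
\end{equation}
By \eqref{elem} and Lemma~\ref{l:loc}(a) with $h=0$, the right side is at most
$C\e^{-1}\big(\int_I\cH(f_\e|\mu)\,dt\big)^{1/2}$.

Suppose that this bound tends to zero along a sequence $\e\to0$. Then
$f_\e\to\mu$ and $f_\e f_\e'\to\mu\mu'$ in $L^1$ over the time interval $I$. By
Lemma~\ref{l:apriori}, the region $|w|\ge R$ contributes $O(1/R)$ to the
alignment term in \eqref{test}, uniformly in $\e$. So the left side of
\eqref{test} converges to $\int_I\int\mathcal R\varphi\,dt=1$. This is a
contradiction.
\end{proof}

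Theorem~\ref{intro} follows from Theorem~\ref{t:rate}.

\section{Ill-prepared data: proof of Theorem \ref{t:ill}}\label{s:ill}

The constants in Theorem~\ref{t:exp} deteriorate when $f^0$ is approximated by
regular data. We therefore treat the layer $0\le t\le S\e$ by a separate
estimate, whose constants depend only on the Gaussian moment.

Write $f^0=\mu^0a^*(x,v-u^0)$, so that $\Pi a^*=1$. After decreasing $\beta$, we
may assume that $\beta\le1/4$ and that
\[
 \int_\Omega\E\big[a^*(\log^+a^*+e^{\beta|\xi|^2})\big]dx<\infty .
\]
The free energies $\cE(f_\e^0)$ are bounded, so Lemma~\ref{l:apriori} gives
bounds uniform in $\e$. It also gives \eqref{illH} when $e^{-2S}>\beta$. Hence we
fix $S$ with $\theta:=e^{-2S}\le\beta$. Below, $C$ is independent of $n$, $S$ and
$\e$.

\subsection{Approximation of the datum}
There are smooth functions $b_n(x,\xi)$, each bounded with all its derivatives,
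such that $\inf b_n>0$, $\E b_n=1$, and
\begin{equation}\label{bn}
 \int_\Omega\E[e^{\beta|\xi|^2}b_n]\,dx\le C,\qquad
 \delta_n:=\cH(f^0|\mu^0b_n)+\int_\Omega|\E[\xi b_n]|^2dx+\frac1n\to0 .
\end{equation}
Indeed, for $n\ge2$ consider first
\[
 \tilde b_n=1+\Big(1-\frac1n\Big)\big(a^*\wedge n-\E[a^*\wedge n]\big).
\]
Then $\E\tilde b_n=1$, $\tilde b_n\to a^*$ a.e., and
\[
 \frac1n\le\tilde b_n\le n+1,\qquad
 \frac12(a^*\wedge n)\le\tilde b_n\le a^*+1 .
\]
So \eqref{bn} holds for $\tilde b_n$ by dominated convergence. Now mollify
$\tilde b_n$ in $x$ and apply $P_\tau$ in $\xi$. This preserves the normalization
and the bounds $1/n$ and $n+1$. For fixed $n$, the quantities in \eqref{bn}
converge as the smoothing is removed. A sufficiently small amount of smoothing
gives $b_n$.

\subsection{Relative entropy in the layer}
Let $s=t/\e$, $h=\log P_sb_n$, $g=\mu e^h$ and $H=\cH(f|g)$. A Gaussian
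computation gives $P_se^{\beta|\xi|^2}\le2^{d/2}e^{\beta|\xi|^2}$. Hence
\begin{equation}\label{gmom}
 \rho_g=\rho,\qquad\int\xi g\,dv=\rho\,e^{-s}\E[\xi b_n],\qquad
 \int e^{\beta|\xi|^2}g\le C .
\end{equation}
Lemma~\ref{l:id} applies to $g$, with $K\le C_n$ and $\int g=1$. Furthermore,
\[
 \Big|Y\log g-\frac1\e\big(Lh+|\n_vh|^2\big)\Big|\le C_n\jb v^2,\qquad
 \int fLh\,dv=-\int J\cdot\n_vh\,dv-(u_f-u)\cdot\int f\n_vh\,dv .
\]
Since $\int J\,dv=0$, the identity \eqref{id} yields
\begin{equation}\label{layer}
 \ddt\cH^+(f|g)\le-\frac1\e\int\Big[\frac{|J-f\n_vh|^2}f
 +(u_f-u)\cdot(J-f\n_vh)\Big]+C_n\le\frac X{4\e}+C_n,
\end{equation}
where $X=\int_\Omega\rho_f|u_f-u|^2dx$.

We claim that, for every $R\ge1$,
\begin{equation}\label{X}
 X\le CR^2(H+\delta_n)+Ce^{-\beta R^2/2}.
\end{equation}
At a point with $\rho_f>0$,
\[
 \rho_f|u_f-u|^2\le\frac2{\rho_f}\Big|\int_{|\xi|\le R}\xi f\,dv\Big|^2
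 +2\int_{|\xi|>R}|\xi|^2f\,dv .
\]
Let $D(x)=\int(\sqrt f-\sqrt g)^2dv$. If $\rho_f<\rho/4$, then
$\rho_f\le(\sqrt\rho-\sqrt{\rho_f})^2\le D$, and the first term is at most
$2R^2D$. Otherwise
\[
 \Big|\int_{|\xi|\le R}\xi(f-g)\,dv\Big|\le3R\sqrt{\rho_fD},
\]
and by \eqref{gmom} the first term is at most
\[
 C\Big(R^2D+|\E[\xi b_n]|^2+\int_{|\xi|>R}|\xi|^2g\,dv\Big).
\]
Next, \eqref{elem} with $V=\frac\beta2|\xi|^2\mathbf 1_{|\xi|>R}$ and
\eqref{gmom} give
\[
 \int_{|\xi|>R}|\xi|^2(f+g)\le CH+Ce^{-\beta R^2/2}.
\]
Since $\int_\Omega D\,dx\le H$, this proves \eqref{X}.

For $0\le s\le S$ define
\[
 y(s)=\cH(f_\e^0|\mu^0b_n)+\delta_n+C_nS\e+\frac14\int_0^sX(\e\tau)\,d\tau .
\]
By \eqref{layer}, $\cH^+(f|g)(\e s)+\delta_n\le y(s)$. Choosing
$R^2=\frac2\beta\log(e+1/y)$ in \eqref{X}, we obtain
\begin{equation}\label{osgood}
 X(\e s)\le Cy(s)\log\big(e+1/y(s)\big),\qquad
 \frac{dy}{ds}\le Cy\log(e+1/y).
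\end{equation}
The quantity $\cH(f_\e^0|\mu^0b_n)-\cE(f_\e^0)$ is the integral of $f_\e^0$
against a function of at most linear growth. It therefore converges as $\e\to0$
to its value at $f^0$, and so $\limsup_{\e\to0}y(0)\le2\delta_n$. Since
$\int_0^1\frac{dy}{y\log(e+1/y)}=\infty$, Osgood's lemma gives
\begin{equation}\label{ysmall}
 \lim_{n\to\infty}\ \limsup_{\e\to0}\ y(S)=0 .
\end{equation}

\subsection{Leaving the layer}
The kernel of $P_{2S}$ with respect to $\gamma$ is given by Mehler's formula,
and it satisfies
\[
 (1-\theta^2)^{-d/2}\exp\frac{2\theta\,\xi\cdot\zeta-\theta^2(|\xi|^2+|\zeta|^2)}
 {2(1-\theta^2)}\le(1-\theta^2)^{-d/2}e^{\theta(|\xi|^2+|\zeta|^2)/2}.
\]
We use Jensen's inequality, $\E b_n=1$, and the convexity bound
$e^{\theta z}-1\le\frac\theta\beta(e^{\beta z}-1)$ to obtain
\[
 \E(P_Sb_n)^2=\E[b_nP_{2S}b_n]\le(1-\theta^2)^{-d/2}\,\E[e^{\theta|\xi|^2}b_n]
 \le1+C\theta\,\E[e^{\beta|\xi|^2}b_n].
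\]
Thus $\int(g-\mu)^2/\mu\le C\theta$ at $t=S\e$. By \eqref{chi},
$\cH^+(f|\mu)(S\e)\le2y(S)+C\theta$. Letting $\e\to0$ and then $n\to\infty$, we
deduce from \eqref{ysmall} that
\[
 \limsup_{\e\to0}\cH^+(f|\mu)(S\e)\le Ce^{-2S}.
\]
Now let $g_\e^1$ be the approximate solution associated with $a^0=1$. By
\eqref{close}, $|\cH(f|g_\e^1)-\cH(f|\mu)|\le C\sqrt\e$.
Proposition~\ref{p:stab} with $t_0=S\e$ therefore gives \eqref{illH}.

It remains to prove the convergence of the macroscopic variables. On $[0,S\e]$
we have
\[
 \|\rho_\e-\rho\|_{L^1}\le\|f-g\|_{L^1}\le2\sqrt{y(S)},\qquad
 \|\rho_\e u_\e-\rho u\|_{L^1}\le\sqrt X+C\|\rho_\e-\rho\|_{L^1}.
\]
By \eqref{osgood} and \eqref{ysmall}, both errors tend to zero uniformly on this
interval. On $[S\e,T]$, \eqref{wL1} and \eqref{illH} bound the upper limit of
their suprema by $Ce^{-S}$. Letting $S\to\infty$ finishes the proof. \qed

\begin{thebibliography}{99}

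\bibitem{BV} F.~Berthelin and A.~Vasseur, \emph{From kinetic equations to
multidimensional isentropic gas dynamics before shocks}, SIAM J. Math. Anal. 36
(2005).

\bibitem{BT} M.~Black and C.~Tan, \emph{Hydrodynamic limit of a kinetic flocking
model with nonlinear velocity alignment}, Kinet. Relat. Models (2025).

\bibitem{Caf} R.~E.~Caflisch, \emph{The fluid dynamic limit of the nonlinear
Boltzmann equation}, Comm. Pure Appl. Math. 33 (1980).

\bibitem{CCJ} J.~A.~Carrillo, Y.-P.~Choi and J.~Jung, \emph{Quantifying the
hydrodynamic limit of Vlasov-type equations with alignment and nonlocal forces},
Math. Models Methods Appl. Sci. 31 (2021).

\bibitem{CK} J.~A.~Carrillo and D.~Koo, \emph{Hydrodynamic limit from nonlinear
Fokker--Planck to barotropic Euler equations}, arXiv:2606.28936.

\bibitem{CS} F.~Cucker and S.~Smale, \emph{Emergent behavior in flocks}, IEEE
Trans. Automat. Control 52 (2007).

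\bibitem{FK} A.~Figalli and M.-J.~Kang, \emph{A rigorous derivation from the
kinetic Cucker--Smale model to the pressureless Euler system with nonlocal
alignment}, Anal. PDE 12 (2019).

\bibitem{HS} R.~Holley and D.~Stroock, \emph{Logarithmic Sobolev inequalities and
stochastic Ising models}, J. Stat. Phys. 46 (1987).

\bibitem{KMT} T.~Karper, A.~Mellet and K.~Trivisa, \emph{Hydrodynamic limit of
the kinetic Cucker--Smale flocking model}, Math. Models Methods Appl. Sci. 25
(2015).

\bibitem{Lac} M.~Lachowicz, \emph{On the initial layer and the existence theorem
for the nonlinear Boltzmann equation}, Math. Methods Appl. Sci. 9 (1987).

\bibitem{LW} J.~Li and H.~Wen, \emph{Global hydrodynamic limit of the
incompressible Navier--Stokes/Vlasov--Fokker--Planck system with large data},
arXiv:2610.25696.

\bibitem{SR} L.~Saint-Raymond, \emph{Hydrodynamic limits: some improvements of
the relative entropy method}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26
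(2009), 705--744.

\bibitem{ST} R.~Shvydkoy and C.~Tan, \emph{Isothermal hydrodynamic limit for
kinetic flocking models with nonlinear velocity alignment}, arXiv:2609.30457.

\bibitem{Yau} H.-T.~Yau, \emph{Relative entropy and hydrodynamics of
Ginzburg--Landau models}, Lett. Math. Phys. 22 (1991).

\end{thebibliography}

\end{document}
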